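# Freezing the bias: an elementary proof of the fluctuation theorems for interacting Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimaldi, Dai Pra and Minelli found three regimes for the fluctuations of mean-field interacting Pólya urns around synchronization. We give a short, self-contained proof of their theorem, including stable convergence and the critical case. At a late time we replace the urns by coins whose bias is frozen at the current proportion of red balls. This changes the rescaled fluctuation by $o(1)$ in $L^2$ and leaves a sum of conditionally independent variables. No martingale central limit theorem is used, and no quadratic variation is computed. The same argument shows that the limit in the slow regime has no atoms.

## 1. Introduction

### The theorem

There are $N\ge2$ urns, each starting with $a\ge1$ red and $b\ge1$ black balls. Put $m=a+b$ and fix $\alpha\in(0,1]$. Let $Z_t(\ell)$ be the fraction of red balls in urn $\ell$ at time $t$, and let $Z_t=N^{-1}\sum_\ell Z_t(\ell)$. Write $\mathcal F_t$ for the history up to time $t$.

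At each time $k\ge1$, one ball is added to every urn. Given $\mathcal F_{k-1}$, the new colours are independent, and the ball added to urn $\ell$ is red with probability
$$p_k(\ell)=\alpha Z_{k-1}+(1-\alpha)Z_{k-1}(\ell).$$

The average $Z_t$ is a bounded martingale, as (3) below shows. Let $Z$ be its limit. Fix an urn $j$ and put
$$D_t=Z_t(j)-Z_t,\qquad V=Z(1-Z),\qquad \rho=1-1/N.$$

For a random variable $W\ge0$, we say that $Y_t\to\mathcal N(0,W)$ *stably* if
$$E\big[\mathbf 1_H\,e^{i\theta Y_t}\big]\longrightarrow E\big[\mathbf 1_H\,e^{-\theta^2W/2}\big]\quad\text{for every event }H\text{ and every }\theta\in\mathbb R. \tag{1}$$
By Lévy's continuity theorem under $P(\cdot\mid H)$, this is the usual definition.

The main results of [CDM] are Theorems 3.3 and 3.5, in the numbering of the 2014 arXiv version. They are contained in the following statement.

**Theorem 1.** *Almost surely, $Z_t(\ell)\to Z$ for every $\ell$. Moreover:*

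1. *If $1/2<\alpha\le1$, then $\sqrt t\,D_t\to\mathcal N\big(0,\rho V/(2\alpha-1)\big)$ stably.*
2. *If $\alpha=1/2$, then $\sqrt{t/\ln t}\;D_t\to\mathcal N(0,\rho V)$ stably.*
3. *If $0<\alpha<1/2$, then $t^\alpha D_t$ converges almost surely and in $L^2$ to a random variable $\widetilde D$ with $P(\widetilde D\ne0)>0$.*

*The Gaussian limits are not degenerate: $P(V>0)>0$.*

### Previous proofs

Synchronization and the asymptotics of $E[D_t^2]$ are due to Dai Pra, Louis and Minelli [DLM], and [CDM] takes both as input. For parts 1 and 2, [CDM] expands the quadratic variation and finds its limit with a weighted strong law. It then applies the stable martingale central limit theorem with random variance [HH, Theorem 3.2]. For part 3 it uses quasi-martingales and a recursion for moments of order $2+\varepsilon$.

Later work gives functional versions for $\alpha>1/2$ [CDLM], extensions to networks covering $\alpha\ge1/2$ [ACG1], and general results on stochastic approximation [Zh]. These also rest on general martingale limit theorems.

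The shortest route we know from the literature is to adapt the martingale method for a single urn or an elephant random walk [B, L]. It uses a deterministic normalization that goes back at least to Freedman [F], and it disposes of the slow regime quickly. We borrow it in Sections 2.1 and 2.3. In the Gaussian regimes, however, that method still needs the limit of the predictable quadratic variation and a conditional Lindeberg condition. It then leaves the central step, stable convergence to a Gaussian mixture, to the martingale central limit theorem.

### What is new

We replace all of those steps by one coupling inequality, (6) below. Lemma 2, which it proves, could be deduced from the general theory. Our contribution is the direct reduction to independent coins. Coupling by common uniform variables is a standard device, as is obtaining stability by discarding an initial segment [R, AE].

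The proof of Theorem 1 is Section 2. Its only outside tools are the martingale convergence theorems, Kronecker's lemma and Stirling's formula. The central limit estimate for independent variables is proved where it is used.

Section 3 is not needed for Theorem 1. It recovers the other theorems of [CDM] from the same coupling. It also finds the Gaussian fluctuations around $\widetilde D$ and improves $P(\widetilde D\neq0)>0$ to $P(\widetilde D\ne0)=1$. We have not found these last two statements in the literature for this model.

## 2. Proof of Theorem 1

In (1) we may replace $\mathbf 1_H$ by $P(H\mid\mathcal F_\infty)$, so the theorem depends only on the law of the urn process. We may therefore build the process from independent uniform variables $U_k(\ell)$ on $[0,1]$. The ball added to urn $\ell$ at time $k$ is red when $U_k(\ell)\le p_k(\ell)$.

Let $\mathcal G_s$ be generated by the $U_k(\ell)$ with $k\le s$, and put
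$$\xi_k(\ell)=\mathbf 1\{U_k(\ell)\le p_k(\ell)\}-p_k(\ell),\qquad \bar\xi_k=\frac1N\sum_\ell\xi_k(\ell).$$
In the lexicographic order of $(k,\ell)$, the $\xi_k(\ell)$ are martingale differences bounded by $1$. So they are orthogonal, and their sums with square-summable deterministic weights converge almost surely and in $L^2$.

### 2.1. Solving the recursion

Let $d(\ell)=\mathbf 1\{\ell=j\}-1/N$, so that $\sum_\ell d(\ell)^2=\rho$. By definition of the model,
$$Z_t(\ell)-Z_{t-1}(\ell)=\frac{\xi_t(\ell)-\alpha\,(Z_{t-1}(\ell)-Z_{t-1})}{m+t}.\tag{2}$$
Averaging over $\ell$, and subtracting the average from the equation for $\ell=j$, gives
$$Z_t=Z_{t-1}+\frac{\bar\xi_t}{m+t},\qquad D_t=\Big(1-\frac{\alpha}{m+t}\Big)D_{t-1}+\frac{d\cdot\xi_t}{m+t}.\tag{3}$$

Put
$$g_t=\frac{\Gamma(m+t+1)}{\Gamma(m+t+1-\alpha)}=t^\alpha\big(1+O(1/t)\big),\qquad c_t=\frac{g_t}{m+t}\sim t^{\alpha-1}.$$
Since $g_t\,(1-\frac{\alpha}{m+t})=g_{t-1}$ and $D_0=0$, we obtain
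$$M_t:=g_tD_t=\sum_{k=1}^t c_k\;d\cdot\xi_k.\tag{4}$$

The series $\sum_k d\cdot\xi_k/(m+k)$ converges almost surely, and $g_t\uparrow\infty$. Kronecker's lemma therefore gives $D_t\to0$ almost surely. As $j$ was arbitrary, $Z_t(\ell)\to Z$ and hence $p_t(\ell)\to Z$ for every $\ell$. Thus
$$\Delta_s:=\sup_{k>s,\ \ell}|p_k(\ell)-Z_s|\longrightarrow0\quad\text{a.s.},\qquad 0\le\Delta_s\le1.\tag{5}$$

### 2.2. Freezing the bias

For a real array $w=(w_k(\ell))$, write $\|w\|_2^2=\sum_{k,\ell}w_k(\ell)^2$ and $\|w\|_\infty=\sup_{k,\ell}|w_k(\ell)|$.

**Lemma 2.** *Let $w^t$ be deterministic square-summable arrays with $\|w^t\|_2\to\sigma<\infty$ and $\|w^t\|_\infty\to0$. Then*
$$S_t:=\sum_{k,\ell}w^t_k(\ell)\,\xi_k(\ell)\longrightarrow\mathcal N(0,\sigma^2V)\quad\text{stably}.$$

*Proof.* Choose integers $s=s_t\to\infty$ so slowly that $s\|w^t\|_\infty^2\to0$. Discard the first $s$ steps and freeze the bias at $Z_s$:
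$$S'_t=\sum_{k>s,\ \ell}w^t_k(\ell)\,\big(\mathbf 1\{U_k(\ell)\le Z_s\}-Z_s\big).$$
For $U$ uniform, $\mathbf 1\{U\le p\}-\mathbf 1\{U\le z\}$ has second moment $|p-z|$, and hence variance at most $|p-z|$. The terms of $S_t-S'_t$ are again martingale differences. By orthogonality and (5),
$$E\big[(S_t-S'_t)^2\big]\le Ns\,\|w^t\|_\infty^2+\|w^t\|_2^2\;E[\Delta_s]\longrightarrow0.\tag{6}$$

Given $\mathcal G_s$, the terms of $S'_t$ are independent, centred and bounded by $\|w^t\|_\infty$. Their total variance is
$$Z_s(1-Z_s)\sum_{k>s,\ \ell}w^t_k(\ell)^2\longrightarrow\sigma^2V\quad\text{a.s.}$$
The central limit theorem for independent variables, in the form (7) below, gives
$$\varphi_t:=E\big[e^{i\theta S'_t}\mid\mathcal G_s\big]\longrightarrow e^{-\theta^2\sigma^2V/2}\quad\text{a.s.}$$

For an event $H$, the variables $h_s=P(H\mid\mathcal G_s)$ converge in $L^1$ to $h_\infty=P(H\mid\mathcal G_\infty)$. Both $S_t$ and $V$ are $\mathcal G_\infty$-measurable. Using (6) and bounded convergence,
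$$
\begin{aligned}
E[\mathbf 1_He^{i\theta S_t}]&=E[h_\infty e^{i\theta S_t}]=E[h_se^{i\theta S'_t}]+o(1)\\
&=E[h_s\varphi_t]+o(1)\longrightarrow E\big[\mathbf 1_He^{-\theta^2\sigma^2V/2}\big].\qquad\square
\end{aligned}
$$

Here is the classical estimate just used. Let $Y$ be a finite or infinite sum of independent centred variables bounded by $\varepsilon$, with total variance $v<\infty$. If $|\theta|\varepsilon\le1$, then
$$\big|Ee^{i\theta Y}-e^{-\theta^2v/2}\big|\le|\theta|^3\varepsilon v.\tag{7}$$
Indeed, for a summand $X$ of variance $u\le\varepsilon^2$, Taylor's formula puts both $Ee^{i\theta X}$ and $e^{-\theta^2u/2}$ within $|\theta|^3\varepsilon u/6$ of $1-\theta^2u/2$. Two products of numbers in the unit disc differ by at most the sum of the distances between corresponding factors.

### 2.3. The three regimes

**Parts 1 and 2.** Let $r_t=\sqrt t$ if $\alpha>1/2$, and $r_t=\sqrt{t/\ln t}$ if $\alpha=1/2$. By (4), $r_tD_t$ is the sum $S_t$ with weights
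$$w^t_k(\ell)=\frac{r_t}{g_t}\,c_k\,d(\ell)\,\mathbf 1\{k\le t\}.\tag{8}$$
The $c_k$ are bounded and $r_t/g_t\to0$, so $\|w^t\|_\infty\to0$. Also
$$\|w^t\|_2^2\sim\rho\,\frac{r_t^2}{t^{2\alpha}}\sum_{k\le t}k^{2\alpha-2}\longrightarrow\begin{cases}\rho/(2\alpha-1),&\alpha>1/2,\\ \rho,&\alpha=1/2.\end{cases}$$
Lemma 2 gives both limits.

**Part 3.** If $\alpha<1/2$, then $\sum c_k^2<\infty$. So $M_t$ converges almost surely and in $L^2$ to some $\widetilde D$, and so does $t^\alpha D_t=(t^\alpha/g_t)M_t$. By orthogonality,
$$E[\widetilde D^2]\ge E[M_1^2]=c_1^2\,\rho\,Z_0(1-Z_0)>0.$$

**Non-degeneracy.** By (3), $\operatorname{Var}Z\le\frac1{4N}\sum_{k\ge1}(m+k)^{-2}\le\frac1{4Nm}$. Since $ab\ge m/2$,
$$E[V]=\frac{ab}{m^2}-\operatorname{Var}Z\ge\frac1{2m}-\frac1{4Nm}>0.$$

This completes the proof of Theorem 1. $\square$

## 3. Further consequences

Say that $Y_t\to\mathcal N(0,W)$ *conditionally* if, almost surely, the conditional law of $Y_t$ given $\mathcal F_t$ converges weakly to $\mathcal N(0,W)$. This is the almost sure conditional convergence of [C].

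**Theorem 3.** *Let $0<\alpha\le1$.*

**(a)** *$\sqrt t\,(Z_t-Z)\to\mathcal N(0,V/N)$ stably and conditionally.*

**(b)** *If $\alpha>1/2$, then*
$$\sqrt t\,(Z_t(j)-Z)\to\mathcal N\Big(0,\Big[\frac1N+\frac{\rho}{2\alpha-1}\Big]V\Big)\quad\text{stably}.$$
*If $\alpha=1/2$, then $\sqrt{t/\ln t}\,(Z_t(j)-Z)\to\mathcal N(0,\rho V)$ stably. If $\alpha<1/2$, then $t^\alpha(Z_t(j)-Z)\to\widetilde D$ in $L^2$.*

**(c)** *The law of $Z$ has no atoms in $[0,1]$. In particular, $V>0$ almost surely.*

**(d)** *If $\alpha<1/2$, then*
$$\sqrt t\,\big(D_t-t^{-\alpha}\widetilde D\big)\to\mathcal N\Big(0,\frac{\rho V}{1-2\alpha}\Big)$$
*stably and conditionally. The law of $\widetilde D$ has no atoms, so $P(\widetilde D\ne0)=1$.*

Parts (a) and (b), and the absence of atoms of $Z$ in $(0,1)$, are from [CDM]. The endpoint case of (c) is known from [ACG2]. Our proof of it specializes the second-moment argument used there, which comes from [LPT]. The idea of excluding atoms by a conditional limit theorem is from [AMS]. The Gaussian limit in (d) parallels that of Kubota and Takei [KT] for the elephant random walk.

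**Lemma 4.** *In Lemma 2, suppose also that $w^t_k(\ell)=0$ for $k\le t$. Then the convergence also holds conditionally.*

*Proof.* Define $S'_t$ with $s=t$, so that no terms are discarded. Compute conditional laws given $\mathcal G_t$ by integrating out the $U_k(\ell)$ with $k>t$. The proof of (6) gives
$$E\big[(S_t-S'_t)^2\mid\mathcal G_t\big]\le\|w^t\|_2^2\;E[\Delta_t\mid\mathcal G_t].$$
For each fixed $n$, martingale convergence gives
$$\limsup_t E[\Delta_t\mid\mathcal G_t]\le\lim_tE\Big[\sup_{q\ge n}\Delta_q\,\Big|\,\mathcal G_t\Big]=\sup_{q\ge n}\Delta_q\quad\text{a.s.}$$
Letting $n\to\infty$ and using (5), we get $E[\Delta_t\mid\mathcal G_t]\to0$ almost surely.

Apply (7) to $S'_t$ as before. Outside a null set that does not depend on $\theta$, the conditional characteristic function of $S_t$ then converges to $e^{-\theta^2\sigma^2V/2}$. Lévy's continuity theorem gives weak convergence.

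Finally, the conditional law of $S_t$ given $\mathcal G_t$ depends only on the urn compositions at time $t$. It is therefore also the conditional law given $\mathcal F_t$. $\square$

*Proof of Theorem 3.*

**Part (a).** By (3), $\sqrt t\,(Z_t-Z)$ has weights
$$w^t_k(\ell)=-\frac{\sqrt t}{N(m+k)}\,\mathbf 1\{k>t\}.\tag{9}$$
Here $\|w^t\|_2^2\to1/N$ and $\|w^t\|_\infty\le t^{-1/2}$. Apply Lemmas 2 and 4.

**Part (b).** Write $Z_t(j)-Z=D_t+(Z_t-Z)$. For $\alpha>1/2$, apply Lemma 2 to the sum of the arrays (8) and (9). Their supports are disjoint, so their squared norms add. For $\alpha\le1/2$, the bound $E[(Z_t-Z)^2]\le1/t$ makes the second term negligible in $L^2$ after rescaling.

**The Gaussian limit in (d).** By (4), $t^{1/2-\alpha}(M_t-\widetilde D)$ has weights $-t^{1/2-\alpha}c_k\,d(\ell)\,\mathbf 1\{k>t\}$. These satisfy
$$\|w^t\|_2^2\sim\rho\,t^{1-2\alpha}\sum_{k>t}k^{2\alpha-2}\to\frac{\rho}{1-2\alpha},\qquad\|w^t\|_\infty=O(t^{-1/2}),$$
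so Lemmas 2 and 4 apply. Replacing $M_t$ by $t^\alpha D_t$ changes the variable by at most $t^{1/2-\alpha}|g_t-t^\alpha|=O(t^{-1/2})$.

**No atoms of $Z$ at $0$ or $1$.** We have
$$E[\bar\xi_k^2\mid\mathcal G_{k-1}]\le N^{-2}\sum_\ell p_k(\ell)=Z_{k-1}/N.$$
By (3) and the martingale property,
$$E\big[(Z-Z_t)^2\mid\mathcal G_t\big]\le\frac{Z_t}{N}\sum_{k>t}\frac1{(m+k)^2}\le\frac{Z_t}{N(m+t)}.$$
Chebyshev's inequality gives $P(Z=0\mid\mathcal G_t)\le1/R_t$, where $R_t=N(m+t)Z_t\ge1$ is the total number of red balls.

A red ball is added whenever $U_k(1)\le1/(m+k)$. By the second Borel–Cantelli lemma, this happens infinitely often almost surely. Hence $P(Z=0)\le E[1/R_t]\to0$. Exchanging the colours gives $P(Z=1)=0$. Thus $V>0$ almost surely.

**No other atoms.** Take $(X_t,X,\kappa_t)=(Z_t,Z,\sqrt t)$, or, when $\alpha<1/2$, take $(X_t,X,\kappa_t)=(M_t,\widetilde D,t^{1/2-\alpha})$. Let $\mu_t$ be the conditional law of $\kappa_t(X_t-X)$ given $\mathcal F_t$.

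We have shown that, almost surely, $\mu_t$ converges weakly to a Gaussian law of positive variance. The distribution functions then converge uniformly, so the largest atom of $\mu_t$ tends to $0$. For each real $x$,
$$P(X=x\mid\mathcal F_t)=\mu_t\big(\{\kappa_t(X_t-x)\}\big)\longrightarrow0\quad\text{a.s.}$$
Taking expectations gives $P(X=x)=0$. This completes (c) and (d). $\square$

**Remark (joint convergence).** For $\lambda\in\mathbb R^N$, the combination $\sum_\ell\lambda_\ell(Z_t(\ell)-Z_t)$ satisfies (4) with $d(\ell)=\lambda_\ell-N^{-1}\sum_q\lambda_q$. By the Cramér–Wold device, parts 1 and 2 of Theorem 1 therefore hold for the vector $(Z_t(\ell)-Z_t)_\ell$, with $\rho$ replaced by the matrix $I-N^{-1}\mathbf 1\mathbf 1^{\top}$.

**Remark (no interaction).** The restriction $\alpha>0$ in Theorem 3(a) is necessary, although the 2014 version of [CDM] does not state it. For $\alpha=0$, the urns have separate limits $Z(\ell)$. Freezing urn $\ell$ at $Z_s(\ell)$ in Lemmas 2 and 4 gives (a) with variance $N^{-2}\sum_\ell Z(\ell)(1-Z(\ell))$.

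## References

[ACG1] G. Aletti, I. Crimaldi, A. Ghiglietti, Synchronization of reinforced stochastic processes with a network-based interaction, *Ann. Appl. Probab.* 27 (2017), 3787–3844.

[ACG2] G. Aletti, I. Crimaldi, A. Ghiglietti, Networks of reinforced stochastic processes: probability of asymptotic polarization and related general results, *Stochastic Process. Appl.* 174 (2024), 104376.

[AE] D. J. Aldous, G. K. Eagleson, On mixing and stability of limit theorems, *Ann. Probab.* 6 (1978), 325–331.

[AMS] G. Aletti, C. May, P. Secchi, A central limit theorem, and related results, for a two-color randomly reinforced urn, *Adv. Appl. Probab.* 41 (2009), 829–844.

[B] B. Bercu, A martingale approach for the elephant random walk, *J. Phys. A* 51 (2018), 015201.

[C] I. Crimaldi, An almost sure conditional convergence result and an application to a generalized Pólya urn, *Int. Math. Forum* 4 (2009), 1139–1156.

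[CDLM] I. Crimaldi, P. Dai Pra, P.-Y. Louis, I. G. Minelli, Synchronization and functional central limit theorems for interacting reinforced random walks, *Stochastic Process. Appl.* 129 (2019), 70–101.

[CDM] I. Crimaldi, P. Dai Pra, I. G. Minelli, Fluctuation theorems for synchronization of interacting Pólya's urns, *Stochastic Process. Appl.* 126 (2016), 930–947; arXiv:1407.5043.

[DLM] P. Dai Pra, P.-Y. Louis, I. G. Minelli, Synchronization via interacting reinforcement, *J. Appl. Probab.* 51 (2014), 556–568.

[F] D. A. Freedman, Bernard Friedman's urn, *Ann. Math. Statist.* 36 (1965), 956–970.

[HH] P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[KT] N. Kubota, M. Takei, Gaussian fluctuation for superdiffusive elephant random walks, *J. Stat. Phys.* 177 (2019), 1157–1171.

[L] L. Laulin, A martingale approach for Pólya urn processes, arXiv:2003.04592 (2020).

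[LPT] D. Lamberton, G. Pagès, P. Tarrès, When can the two-armed bandit algorithm be trusted?, *Ann. Appl. Probab.* 14 (2004), 1424–1454.

[R] A. Rényi, On stable sequences of events, *Sankhyā Ser. A* 25 (1963), 293–302.

[Zh] L.-X. Zhang, Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs, *Ann. Appl. Probab.* 26 (2016); arXiv:1602.05708.
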